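\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,enumerate,xspace}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\owa}{\textsc{OWA $k$-median}\xspace}
\newcommand{\hkm}{\textsc{Harmonic $k$-median}\xspace}
\newcommand{\pav}{\textsc{Proportional Approval Voting}\xspace}
\newcommand{\gapcsp}{\textsc{$\delta$-Gap CSP}\xspace}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{OPT}^{\mathrm{LP}}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\cs}{c_\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
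\allowdisplaybreaks

\begin{document}

\title{Harmonic $k$-median, Approval Voting,\\ and a Tight Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \hkm one opens $k$ facilities, and every client pays its smallest connection cost, plus half of the second smallest, plus a third of the next one, and so on. The costs need not form a metric. With $0/1$ costs this is the minimization form of Proportional Approval Voting (PAV). Byrka, Skowron, and Sornat gave a randomized $2.3589$-approximation algorithm for the problem.

We show that \hkm has a deterministic polynomial-time approximation scheme. It finds a $(1+\eps)$-approximation on an input of size $N$ in time $N^{O(e^{\cs/\eps})}$, where $\cs=0.2034\ldots$ is an explicit constant. Under the Exponential Time Hypothesis, $\cs$ cannot be replaced by any smaller constant, even for PAV. The scheme rests on a deterministic rounding procedure that matches the integrality gap of the natural linear program for every $k$. We determine this gap: it is at most $5/4$, and it equals $1+(\cs+o(1))/\ln k$. We also show that $p$-geometric weights allow no constant-factor approximation for any $p<1$ unless $\mathsf{P}=\mathsf{NP}$, which answers a question of the same authors.
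\end{abstract}

\section{Introduction}

We consider a family of problems, introduced by Byrka, Skowron, and Sornat~\cite{BSS}, that links facility location with multiwinner elections. We begin with the definitions and then turn to what is known.

Write $[t]=\{1,\dots,t\}$ and $H_t=\sum_{\ell=1}^t 1/\ell$, with $H_0=0$. There are $m$ facilities and $n$ clients, identified with $[m]$ and $[n]$. Client $j$ has a rational cost $c_{ij}\ge0$ for facility $i$. For a set $C$ of $k$ facilities, let $c^{\to}_\ell(C,j)$ be the $\ell$-th smallest of the numbers $c_{ij}$, $i\in C$.

\begin{definition}[\owa]
Given the costs, an integer $k\in[m]$, and rational weights $w_1\ge\dots\ge w_k\ge0$, find a set $C$ of exactly $k$ facilities that minimizes
\[
\cost(C)=\sum_{j=1}^n\sum_{\ell=1}^k w_\ell\, c^{\to}_\ell(C,j).
\]
\end{definition}

The triangle inequality is never assumed. We write $\OPT$ for the optimal cost and $N$ for the size of the input. Two choices of weights will concern us:
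\begin{enumerate}[(1)]
\item \textbf{harmonic}, $w_\ell=1/\ell$, for which the problem is called \hkm;
\item \textbf{$p$-geometric}, $w_\ell=p^{\ell-1}$, for a fixed rational $p\in(0,1)$.
\end{enumerate}

\subsection{Motivation}

\subsubsection*{Facility Location without a Metric}

The weights $(1,0,\dots,0)$ give $k$-median, which cannot be approximated within any factor when the costs are arbitrary, unless $\mathsf{P}=\mathsf{NP}$. Byrka et al.~\cite{BSS} discovered that harmonic weights behave differently. They applied dependent rounding~\cite{Sri} to a linear program (LP) and, using negative association and Chernoff bounds, proved an expected ratio of $2.3589$. To our knowledge this has remained the best known ratio, also for $0/1$ costs. They asked whether their algorithm can be derandomized. They also ruled out a constant ratio for $p$-geometric weights with $p<1/e$, and asked about larger $p$.

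\subsubsection*{Multiwinner Elections}

An instance with costs in $\{0,1\}$ is an \emph{approval instance}: clients are voters, facilities are candidates, and $j$ \emph{approves} $i$ if $c_{ij}=0$. With harmonic weights, a voter who approves $s$ members of the committee $C$ pays $H_k-H_s$. The optimal committees are the winners of \pav (PAV), a rule known for its proportionality properties~\cite{ABC}.

The maximization form, where that voter earns $H_s$, is well understood. Define
\[
\Ein(x)=\int_0^1\frac{1-e^{-xt}}{t}\,dt=\sum_{i\ge1}\frac{(-1)^{i-1}x^i}{i\cdot i!},
\qquad
\cs=1-\Ein(1)=0.2034\ldots
\]
Dudycz, Manurangsi, Marcinkowski, and Sornat~\cite{DMMS} gave a $(1-\cs)$-approximation for it. They showed that a better constant is NP-hard to achieve, and, building on~\cite{Man}, that under Gap-ETH it cannot be achieved in time $f(k)N^{o(k)}$. Barman, Fawzi, and Ferm\'e~\cite{BFF} extended these results to concave coverage problems. Peters, Vaish, and Yadav~\cite{PVY} recently obtained the same ratio together with proportionality and efficiency guarantees. These ratios do not carry over to the minimization form (see Table~\ref{tab:results}). The following example shows why the hardness leaves room for an approximation scheme.

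\begin{example}\label{ex:gap}
In the hard instances for maximization, one has to tell an average score of $1$ from an average score of about $1-\cs$. The corresponding average costs are $H_k-1$ and about $H_k-1+\cs$. Their ratio is roughly $1+\cs/\ln k$, which tends to $1$ as $k$ grows.
\end{example}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
problem & ratio & algorithm & source\\\hline
maximization PAV & $1-\cs$ (optimal) & polynomial & \cite{DMMS}\\
\hkm & $2.3589$ & randomized, polynomial & \cite{BSS}\\
\hkm & $\rho_k\le 5/4$, with $\rho_k\to1$ & deterministic, polynomial & Theorem~\ref{thm:main}\\
\hkm & $1+\eps$ & deterministic, $N^{O(e^{\cs/\eps})}$ & Theorem~\ref{thm:main}
\end{tabular}
\caption{Approximation with harmonic weights. The last three rows apply to minimization PAV.}\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

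Our main result, Theorem~\ref{thm:main}, says that Example~\ref{ex:gap} is asymptotically the worst case, even with arbitrary costs. We round the LP deterministically with a loss of $\rho_k=1+(\cs+o(1))/\ln k$, which never exceeds $5/4$ and is exactly the integrality gap. Together with exhaustive search for small $k$, this gives a polynomial-time approximation scheme (PTAS).

As in~\cite{DMMS,BFF}, we use convexity to compare the number of good facilities that a client receives with a standard distribution. The Poisson distribution used there gives no finite ratio for minimization, because it charges a positive amount to a client whose fractional cost is zero. We compare with a binomial distribution with exactly $k$ trials instead. The rounding is that of Srinivasan~\cite{Sri} along a linear order, known in statistics as the pivotal method of Deville and Till\'e~\cite{DT}. For its randomized version, the binomial comparison can also be deduced from the strong Rayleigh property proved by Br\"and\'en and Jonasson~\cite{BJ}. We give an elementary proof through an efficiently computable potential. The potential then guides the deterministic choices, in the manner of pipage rounding~\cite{AS}.

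In Section~\ref{sec:lower} we prove that the constant $\cs$ in the running time is optimal under the Exponential Time Hypothesis (ETH). The reduction adapts the partition systems of Feige~\cite{Fei} and produces the same gap as~\cite{DMMS}. We start it from a theorem of Bafna, Karthik~C.~S., and Minzer~\cite{BKM}, so Gap-ETH is not needed. In Appendix~\ref{app:other} we use the same instances to rule out a constant ratio for all $p$-geometric weights. The known theorems that we use are stated in Appendix~\ref{app:known}.

\section{\hkm and \pav:\\ a $(1+\eps)$-approximation Algorithm}\label{sec:alg}

For $k\ge1$ let
\begin{equation}\label{eq:rho}
\rho_k=\max_{s\in\{0,\dots,k-1\}}\ \frac{1}{H_k-H_s}\sum_{\ell=1}^k\frac{(1-s/k)^\ell}{\ell}.
\end{equation}
For example, $\rho_1=1$, $\rho_2=5/4$, $\rho_3=65/54$, and $\rho_4=131/112$.

\begin{theorem}\label{thm:main}
\hkm with arbitrary nonnegative costs has the following deterministic algorithms.
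\begin{enumerate}[(i)]
\item A $\rho_k$-approximation algorithm with running time $N^{O(1)}$. Here $\rho_k\le5/4$ for all $k$, and $\rho_k\le1+\cs/\ln(k/4)$ for $k\ge5$.
\item For every rational $\eps>0$, a $(1+\eps)$-approximation algorithm with running time $m^{4e^{\cs/\eps}}N^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Minimization \pav has a deterministic PTAS.
\end{corollary}

This section is devoted to Theorem~\ref{thm:main}. Until Lemma~\ref{lem:harmonic}, we allow any weights $w_1\ge\dots\ge w_k>0$. Put
\[
g(s)=\sum_{\ell=s+1}^k w_\ell\qquad(s=0,\dots,k),
\]
and extend $g$ to $[0,k]$ by linear interpolation. The function $g$ is convex, and $g(k)=0$.

We first split the costs by thresholds. Let $B_j(t)=\{i: c_{ij}\le t\}$. We have $c^\to_\ell(C,j)>t$ exactly when $|C\cap B_j(t)|<\ell$. Hence client $j$ pays $\int_0^\infty g(|C\cap B_j(t)|)\,dt$. The integrand vanishes once $B_j(t)=[m]$, and before that $B_j(t)$ takes at most $m$ values. So we can compute a family $\calA$ of at most $nm$ subsets of $[m]$, and coefficients $\lambda_A\ge0$, such that
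\begin{equation}\label{eq:levels}
\cost(C)=\sum_{A\in\calA}\lambda_A\, g(|C\cap A|).
\end{equation}
We use~\eqref{eq:levels} also to define the cost of a \emph{multiset} $C$ of $k$ facilities, counting $|C\cap A|$ with multiplicities.

Writing $y(A)=\sum_{i\in A}y_i$, consider the relaxation
\begin{equation}\label{eq:lp}
\LP=\min\Big\{\sum_{A\in\calA}\lambda_A\, g(y(A))\ :\ y\in[0,1]^m,\ \sum_{i=1}^m y_i=k\Big\}\le\OPT.
\end{equation}
It is an LP of polynomial size, since $g(x)=\max_{\ell\in[k]}\big(g(\ell)+w_\ell(\ell-x)\big)$. It is the LP of~\cite{BSS} with the assignment variables eliminated: for a fixed $y$, it is optimal there to serve the $\ell$-th copy of a client by that client's $\ell$-th cheapest unit of $y$.

The algorithm maintains a \emph{state}. This consists of a set $S$ of open facilities and a list of distinct facilities outside $S$. Each listed facility $i$ has a \emph{length} $y_i\in(0,1]$, and the lengths sum to $k-|S|$. Lay the listed facilities out, in order, as consecutive segments covering $[0,k-|S|)$. From each unit interval $[\ell-1,\ell)$, $\ell\in[k-|S|]$, draw a uniform point independently, and take the facility that covers it. Together with $S$ this gives a random multiset of $k$ facilities. Its expected cost is the \emph{potential} $\Psi$ of the state.

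We start with $S=\emptyset$ and with the positive coordinates of an optimal solution $y^*$ of~\eqref{eq:lp}, in any order. While the list is nonempty, let $u$ be its first facility. If $y_u=1$, move $u$ to $S$. Otherwise there is a second facility $v$, and we form two candidate states.
\begin{description}
\item[Merge ($y_u+y_v\le1$).] One of $u,v$ is deleted. The other stays at the front with length $y_u+y_v$.
\item[Open ($y_u+y_v>1$).] One of $u,v$ moves to $S$. The other stays at the front with length $y_u+y_v-1$.
\end{description}
We continue with the candidate of smaller potential. When the list is empty, we return $S$.

\subsection{Analysis of the Algorithm}

Each step shortens the list by one, so the algorithm returns $k$ distinct facilities after at most $m$ steps. All lengths stay multiples of $1/Q$, where $Q$ is a common denominator of $y^*$. For each $A$, the number of drawn facilities in $A$ is a sum of independent Bernoulli variables, and its distribution can be computed exactly by dynamic programming. Thus $\Psi$ can be evaluated in polynomial time, and the algorithm is polynomial.

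The multiset in the definition of $\Psi$ may contain a facility twice. The next lemma shows that such repetitions can be removed at no cost. It is proved in Appendix~\ref{app:rounding}.

\begin{lemma}\label{lem:potential}
No step of the algorithm increases $\Psi$.
\end{lemma}

Define
\[
G(x)=\E\big[g(\Bin(k,x/k))\big]\quad(0\le x\le k),
\qquad
\rho(w)=\max_{s\in\{0,\dots,k-1\}}\frac{G(s)}{g(s)}.
\]

\begin{lemma}\label{lem:general}
The algorithm returns a set of cost at most $\rho(w)\cdot\LP$. The supremum of $\OPT/\LP$ over instances with weights $w$ and $\LP>0$ equals $\rho(w)$, even over approval instances.
\end{lemma}

\begin{proof}
The final potential is the cost of the output. In the initial state, the number of drawn facilities in $A$ is a sum of $k$ independent Bernoulli variables with total mean $y^*(A)$. Lemma~\ref{lem:potential} and Hoeffding's comparison theorem (Theorem~\ref{thm:hoeffding}) give
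\[
\cost(S)\le\sum_{A\in\calA}\lambda_A\,G(y^*(A)).
\]
The function $G$ is convex. Indeed, it is linear for $k=1$, and for $k\ge2$,
\[
G''(x)=\frac{k-1}{k}\,\E\big[g(Y)-2g(Y+1)+g(Y+2)\big]\ge0,\qquad Y\sim\Bin(k-2,x/k).
\]
The inequality $G(x)\le\rho(w)g(x)$ holds at $x=0,\dots,k-1$ by definition, and at $x=k$ because both sides vanish. Since $g$ is linear between consecutive integers, it holds on all of $[0,k]$. This proves the first claim.

For the second, let $s$ attain the maximum in $\rho(w)$, and let $m$ be a multiple of $k$. For each set of $sm/k$ facilities create a client who approves exactly that set. The vector $y_i=k/m$ shows that $\LP\le n\,g(s)$. For every $C$, the number of members approved by a random client has the same hypergeometric distribution, which tends to $\Bin(k,s/k)$ as $m\to\infty$. Hence $\OPT/n\to G(s)$.
\end{proof}

It remains to evaluate the ratio. The calculation is in Appendix~\ref{app:harmonic}.

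\begin{lemma}\label{lem:harmonic}
For harmonic weights, $\rho(w)=\rho_k$. We have $\rho_k\le5/4$ for all $k$, and $\rho_k\le1+\cs/\ln(k/4)$ for $k\ge5$. Moreover, $\rho_k=1+(\cs+o(1))/\ln k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:general} and~\ref{lem:harmonic}. For (ii), compute the rational number $\rho_k$. If $\rho_k\le1+\eps$, use (i). Otherwise Lemma~\ref{lem:harmonic} implies $k<4e^{\cs/\eps}$, and we try all $\binom mk$ sets.
\end{proof}

\section{A Matching Lower Bound on the Running Time}\label{sec:lower}

The exponent in Theorem~\ref{thm:main}(ii) grows exponentially with $1/\eps$. We now show that this is necessary, and that the rate of growth is the right one.

\begin{theorem}\label{thm:lower}
Assume ETH. An algorithm that, given $\eps$ and an instance of minimization \pav, returns a $(1+\eps)$-approximation cannot run
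\begin{enumerate}[(i)]
\item in time $N^{O(e^{b/\eps})}$ for any constant $b<\cs$, or
\item in time $f(\eps)N^{O(1)}$ for any computable function $f$.
\end{enumerate}
\end{theorem}

We reduce from constraint satisfaction. A \emph{2-CSP} is a loopless multigraph with a nonempty set of labels $\Sigma_v\subseteq[q]$ for each vertex $v$, and a set of allowed pairs of labels for each edge. We assume $q\ge2$ and discard isolated vertices. The \emph{value} is the largest fraction of edges that a labeling satisfies. In \gapcsp one must distinguish value $1$ from value at most $\delta$.

The reduction is shown in Figure~\ref{fig:reduction}. For a set $C$ of facilities in an approval instance, let $X_C$ be the number of members of $C$ approved by a uniformly random client.

\begin{figure}[t]
\begin{framed}
\noindent\textbf{Reduction.}
Take a 2-CSP with $K\ge1$ edges and an integer parameter $R$. Let $d_u$ be the degree of $u$, and put $k=2K$.
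\begin{itemize}
\item Each vertex $u$ owns $d_u$ \emph{seats}, so there are $k$ seats. A \emph{view} of $u$ is a labeling of $u$ and its neighbors that satisfies all edges at $u$. If some vertex has no view, report that the 2-CSP is unsatisfiable.
\item The facilities are the pairs $(r,\alpha)$, where $r$ is a seat and $\alpha$ is a view of its owner.
\item For a vertex $v$, define a distribution $\mu_v$ on seats: choose a uniform edge at $v$, and then a uniform seat of its other endpoint.
\item Let $\Phi$ be a family of $O(q^2)$ functions $[q]\to[R]$ under which any two distinct labels collide with probability at most $1/R$~\cite{CW}.
\item A random client is a tuple $(v,\varphi,r_1,\dots,r_R)$. The vertex $v$ is chosen with probability $d_v/k$. Then a uniform $\varphi\in\Phi$ and seats $r_1,\dots,r_R\sim\mu_v$ are chosen independently. The instance contains each tuple with multiplicity proportional to its probability.
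\item This client approves $(r,\alpha)$ if and only if the owner of $r$ is a neighbor of $v$ and $r=r_{\varphi(\alpha(v))}$.
\end{itemize}
\end{framed}
\caption{Reduction from a 2-CSP to an approval instance.}\label{fig:reduction}
\end{figure}

\begin{lemma}\label{lem:reduction}
For every $\eta\in(0,1)$ there are $R$ and $\delta\in(0,1)$ with the following property. On a 2-CSP with $K$ edges and degrees at most $\Delta$, the reduction runs in time $\big(K(q\Delta)^\Delta\big)^{O_\eta(1)}$. It either correctly reports unsatisfiability, or returns an approval instance with $k=2K$ such that:
\begin{enumerate}[(a)]
\item every facility is approved by exactly a $1/k$ fraction of the clients;
\item if the value is $1$, then some set $C$ of $k$ facilities has $X_C=1$ with probability one;
\item if the value is at most $\delta$, then every set $C$ of $k$ facilities satisfies
\[
\E\big[(1-t)^{X_C}\big]\ge e^{-t}-\eta\qquad\text{for all }t\in[0,1]\quad(\text{with }0^0=1).
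\]
\end{enumerate}
\end{lemma}

Integrating (c) over $t$ yields the gap of Example~\ref{ex:gap}. A $(1+\eps)$-approximation detects this gap when $\eps$ is slightly below $\cs/\ln k$, and for such $\eps$ the exponent $e^{b/\eps}$ is $k^{1-\Omega(1)}$. This is too fast under ETH. Appendix~\ref{app:lower} contains the proofs of Lemma~\ref{lem:reduction} and Theorem~\ref{thm:lower}.

\section{Concluding Remarks and Open Questions}

\hkm has a deterministic PTAS without any metric assumption, and under ETH the best exponent of such a scheme grows like $e^{\cs/\eps}$, in the sense of Theorems~\ref{thm:main} and~\ref{thm:lower}. The divergence of the harmonic series is essential here. Theorem~\ref{thm:other} shows that summable weights with $w_1>w_2$ allow no PTAS, and that geometric weights allow no constant ratio.

Lemma~\ref{lem:general} determines the integrality gap for all positive weights. For a fixed infinite sequence $w$, it gives a polynomial-time approximation within any factor larger than $\limsup_k\rho(w_1,\dots,w_k)$. We do not know whether this is always the threshold of NP-hardness. It is also open whether the exponent of our scheme can be lowered by a factor such as $1/\eps$, which Theorem~\ref{thm:lower} does not exclude.

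\begin{thebibliography}{99}\small

\bibitem{AS} A.~Ageev and M.~Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.} 8(3):307--328, 2004.

\bibitem{ABC} H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh. Justified representation in approval-based committee voting. \emph{Soc. Choice Welf.} 48(2):461--485, 2017.

\bibitem{BKM} M.~Bafna, Karthik~C.~S., and D.~Minzer. Near optimal constant inapproximability under ETH for fundamental problems in parameterized complexity. In \emph{STOC}, 2025.

\bibitem{BFF} S.~Barman, O.~Fawzi, and P.~Ferm\'e. Tight approximation guarantees for concave coverage problems. In \emph{STACS}, 2021. arXiv:2010.00970.

\bibitem{BJ} P.~Br\"and\'en and J.~Jonasson. Negative dependence in sampling. \emph{Scand. J. Stat.} 39(4):830--838, 2012.

\bibitem{BSS} J.~Byrka, P.~Skowron, and K.~Sornat. Proportional approval voting, harmonic $k$-median, and negative association. In \emph{ICALP}, 26:1--26:14, 2018. arXiv:1704.02183.

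\bibitem{CW} J.~L.~Carter and M.~N.~Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.} 18(2):143--154, 1979.

\bibitem{DT} J.-C.~Deville and Y.~Till\'e. Unequal probability sampling without replacement through a splitting method. \emph{Biometrika} 85(1):89--101, 1998.

\bibitem{Din} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM} 54(3):12, 2007.

\bibitem{DMMS} S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and K.~Sornat. Tight approximation for proportional approval voting. In \emph{IJCAI}, 276--282, 2020.

\bibitem{Fei} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45(4):634--652, 1998.

\bibitem{GLRSW} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized inapproximability hypothesis under ETH. In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem{Hoe} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 27(3):713--721, 1956.

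\bibitem{Man} P.~Manurangsi. Tight running time lower bounds for strong inapproximability of maximum $k$-coverage, unique set cover and related problems (via $t$-wise agreement testing theorem). In \emph{SODA}, 2020. arXiv:1910.11850.

\bibitem{PVY} D.~Peters, R.~Vaish, and J.~Yadav. Finding representative and approximately efficient committees. arXiv:2609.07554, 2026.

\bibitem{Rao} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.} 40(6):1871--1891, 2011.

\bibitem{Sri} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. In \emph{FOCS}, 588--597, 2001.

\end{thebibliography}

\appendix

\section{Dependent Rounding and the Potential}\label{app:rounding}

We need one inequality about multisets.

\begin{lemma}\label{lem:exchange}
Let $U$ be a multiset of $k-2$ facilities, and let $f(u,v)$ be the cost of $U$ with $u$ and $v$ added. For all facilities $u,v,z$,
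\[
f(v,v)+f(u,z)\ge f(u,v)+f(v,z).
\]
\end{lemma}

\begin{proof}
Consider one term $g(|C\cap A|)$ of~\eqref{eq:levels}, and let $s=|U\cap A|$. If $v$ lies on the same side of $A$ as $u$, or on the same side as $z$, the term contributes equally to both sides of the inequality. Otherwise $u$ and $z$ lie on one side of $A$ and $v$ on the other. Then the term contributes $g(s)+g(s+2)$ on the left and $2g(s+1)$ on the right, and $g$ is convex.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Moving a first facility of length $1$ to $S$ does not change the distribution of the random multiset. For the other two steps, we show that $\Psi$ is at least a convex combination of the potentials of the two candidates.

\emph{Merge.} Both segments lie in $[0,1)$. Let $\Psi_u$ and $\Psi_v$ be the potentials after keeping $u$ and $v$, respectively. Only the first draw is affected, so
\[
\Psi=\frac{y_u}{y_u+y_v}\Psi_u+\frac{y_v}{y_u+y_v}\Psi_v .
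\]

\emph{Open.} Put $a=1-y_u$ and $b=y_u+y_v-1$. Then $a,b>0$ and $a+b=y_v\le1$. The total length is an integer larger than $1$, so there are at least two draws. The first gives $u$ with probability $1-a$, and $v$ with probability $a$. The second gives $v$ with probability $b$. With probability $1-b$ it gives the facility $Z$ that covers a uniform point of $[1+b,2)$.

Let $U$ consist of $S$ and the draws after the second; it is independent of $Z$. With $f$ as in Lemma~\ref{lem:exchange}, let $F_{uv}$, $F_{vv}$, $F_{uZ}$, $F_{vZ}$ be the expectations of $f(u,v)$, $f(v,v)$, $f(u,Z)$, $f(v,Z)$ over $U$ and $Z$. Then
\[
\Psi=(1-a)b\,F_{uv}+(1-a)(1-b)F_{uZ}+ab\,F_{vv}+a(1-b)F_{vZ}.
\]
In either candidate, the segments after $v$ shift to the left by exactly $1$. So the potentials after opening $u$ and after opening $v$ are
\[
\Psi_u=b\,F_{uv}+(1-b)F_{uZ},\qquad \Psi_v=b\,F_{uv}+(1-b)F_{vZ}.
\]
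By Lemma~\ref{lem:exchange},
\[
\Psi-\Big(\frac{1-a-b}{1-b}\,\Psi_u+\frac{a}{1-b}\,\Psi_v\Big)
=ab\,\big(F_{vv}+F_{uZ}-F_{uv}-F_{vZ}\big)\ge0. \qedhere
\]
\end{proof}

The coefficients in these two convex combinations are the probabilities used by dependent rounding. Hence the randomized algorithm of~\cite{BSS}, when it pairs the variables along a fixed linear order, also has expected ratio at most $\rho_k$.

\section{Useful Known Results}\label{app:known}

\begin{theorem}[{Hoeffding~\cite[Theorem 3]{Hoe}}]\label{thm:hoeffding}
Let $X$ be a sum of $k$ independent Bernoulli variables with $\E X=x$, and let $g$ be convex on $\{0,\dots,k\}$. Then $\E\,g(X)\le\E\,g(\Bin(k,x/k))$.
\end{theorem}

Hoeffding assumes strict convexity; the form above follows by taking a limit. In the next two theorems, $\kappa$ is the number of vertices of a 2-CSP.

\begin{theorem}[Bafna, Karthik C.~S., and Minzer~\cite{BKM}]\label{thm:bkm}
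Assume ETH. For every $\delta>0$ there is $\zeta>0$ such that no algorithm solves \gapcsp on instances with $O(\kappa)$ edges in time $q^{\kappa/\log^\zeta\kappa}$ for all large $\kappa$.
\end{theorem}

\begin{theorem}[\cite{Din,GLRSW,Rao}]\label{thm:bounded}
For every $\delta\in(0,1)$ there is $\Delta$ such that \gapcsp on instances with degrees at most $\Delta$ is NP-hard and, under ETH, cannot be solved in time $f(\kappa)q^{O(1)}$ for any computable $f$.
\end{theorem}

For some $\delta<1$ and without the degree bound, these two statements are the PCP theorem~\cite{Din} and the main theorem of~\cite{GLRSW}. The stated form follows by three standard steps. One bounds the degree by expander replacement~\cite{Din}, passes to the edge--vertex projection game, and repeats this game in parallel a constant number of times~\cite{Rao}. The effect of each step on the gap is independent of $q$.

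\section{Omitted Proofs from Section~\ref{sec:alg}}\label{app:harmonic}

We use the identity
\begin{equation}\label{eq:H}
H_x=\int_0^1\frac{1-(1-t)^x}{t}\,dt\qquad(x=0,1,2,\dots),
\end{equation}
which holds because the integrand equals $\sum_{\ell=1}^{x}(1-t)^{\ell-1}$.

\begin{proof}[Proof of Lemma~\ref{lem:harmonic}]
Here $g(s)=H_k-H_s$. For $X\sim\Bin(k,s/k)$ we have $\E(1-t)^X=(1-ts/k)^k$, so
\begin{equation}\label{eq:EH}
\E H_X=\int_0^1\frac{1-(1-ts/k)^k}{t}\,dt=\int_0^{s/k}\frac{1-(1-t)^k}{t}\,dt .
\end{equation}
Subtracting this from $H_k$ gives
\begin{equation}\label{eq:G}
G(s)=\int_{s/k}^1\frac{1-(1-t)^k}{t}\,dt=\sum_{\ell=1}^k\frac{(1-s/k)^\ell}{\ell}.
\end{equation}
Thus $\rho(w)=\rho_k$. Let $D(s)=G(s)-g(s)=H_s-\E H_X$. Since $D(0)=0$, it remains to bound $D(s)/g(s)$ for $1\le s\le k-1$. We use two estimates.

First, the first integral in~\eqref{eq:EH} is at least $\Ein(s)$, because $(1-ts/k)^k\le e^{-ts}$. The alternating series for $\Ein$ gives $0.2<\cs<0.205$ and
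\[
\Ein(2)\ge2-1+\tfrac49-\tfrac16+\tfrac4{75}-\tfrac2{135}>1.3 .
\]
Therefore
\begin{equation}\label{eq:small}
D(1)\le\cs\qquad\text{and}\qquad D(2)<0.2<\cs .
\end{equation}

Second, \eqref{eq:G} gives $G(s)\le\ln(k/s)$. The trapezoid rule overestimates the integral of the convex function $1/x$, so
\[
\ln\frac ks\le\sum_{\ell=s+1}^k\frac12\Big(\frac1{\ell-1}+\frac1\ell\Big)=g(s)+\frac{k-s}{2sk}.
\]
Hence
\begin{equation}\label{eq:large}
\frac{D(s)}{g(s)}\le\frac1{2\psi(s)},\qquad\text{where}\qquad
\psi(s)=\frac{sk\,g(s)}{k-s}=\frac{k}{k-s}\sum_{i=1}^{k-s}\frac{s}{s+i}.
\end{equation}
So $\psi(s)$ is $k$ times the average of the numbers $s/(s+i)$, $i\in[k-s]$. Each of them is at least $s/k$, and thus $\psi(s)\ge s$. Passing from $s$ to $s+1$ removes the smallest of these numbers and increases the others, so $\psi$ is nondecreasing.

We can now prove the bound $5/4$. For $s\ge2$, \eqref{eq:large} gives $D(s)/g(s)\le1/4$. For $s=1$ and $k\ge3$, we have $g(1)\ge5/6$, and \eqref{eq:small} gives $D(1)/g(1)\le6\cs/5<1/4$. For $s=1$ and $k=2$, we have $G(1)=5/8$ and $g(1)=1/2$.

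Next let $k\ge5$, and note that $g(3)\ge\ln(k/4)>0$. For $s\in\{1,2\}$, \eqref{eq:small} and $g(s)\ge g(3)$ give $D(s)/g(s)\le\cs/\ln(k/4)$. For $s\ge3$ we have $\psi(s)\ge\psi(3)\ge3g(3)$, so
\[
\frac{D(s)}{g(s)}\le\frac1{6\ln(k/4)}<\frac{\cs}{\ln(k/4)}.
\]

Finally, $D(1)\to\cs$ as $k\to\infty$, by dominated convergence in~\eqref{eq:EH}. Since $g(1)\le\ln k$, we get $\rho_k\ge1+(\cs-o(1))/\ln k$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Set
\[
M=\lceil4/\eta\rceil,\qquad R=M^3,\qquad T=M^4,\qquad \delta=\frac1{2M^6}.
\]
Let $e_{uv}$ be the number of edges between $u$ and $v$. For a seat $r$ owned by $u$ we have $\mu_v(r)=e_{uv}/(d_ud_v)$, and so
\begin{equation}\label{eq:uniform}
\sum_v\frac{d_v}{k}\,\mu_v(r)=\frac1k .
\end{equation}
Below, $\E_v$ denotes the expectation when $v$ has probability $d_v/k$.

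\emph{Size.} A vertex without a view certifies unsatisfiability. If there is none, the number of facilities is between $k$ and $kq^{\Delta+1}$. Each $\mu_v(r)$ is a multiple of $1/(\Delta!)^2$. Hence $n=k|\Phi|(\Delta!)^{2R}$ clients realize the required distribution exactly. This gives the stated running time.

\emph{Property (a).} Given $v$ and $\varphi$, the client approves $(r,\alpha)$ with probability $\mu_v(r)$. Now apply~\eqref{eq:uniform}.

\emph{Property (b).} Let $\sigma$ satisfy all edges. For each seat, open the facility whose view agrees with $\sigma$. The client $(v,\varphi,r_1,\dots,r_R)$ approves exactly one open facility, the one with seat $r_{\varphi(\sigma(v))}$.

\emph{Property (c).} Fix $C$ and $t$. Call a seat \emph{heavy} if more than $T$ members of $C$ use it. Let $C'$ consist of the members of $C$ whose seats are not heavy. There are at most $k/T$ heavy seats, and by~\eqref{eq:uniform} each $r_h$ is uniformly distributed over all seats. If no $r_h$ is heavy, then $X_C=X_{C'}$. Hence
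\begin{equation}\label{eq:heavy}
\E(1-t)^{X_C}\ge\E(1-t)^{X_{C'}}-\frac RT=\E(1-t)^{X_{C'}}-\frac1M .
\end{equation}

For a vertex $v$ and a label $a\in\Sigma_v$, let $\pi_{v,a}$ be the sum of $\mu_v(r)$ over all $(r,\alpha)\in C'$ such that the owner of $r$ is a neighbor of $v$ and $\alpha(v)=a$. Put $x_v=\sum_a\pi_{v,a}$ and $\pi^*_v=\max_a\pi_{v,a}$. By~\eqref{eq:uniform}, $\E_v x_v=|C'|/k\le1$. We claim that
\begin{equation}\label{eq:decode}
\E_v\,\pi^*_v\le2T\delta=\frac1{M^2}.
\end{equation}
To see this, define two labelings. Let $\tau(v)$ be a label that attains $\pi_v^*$. To define $\sigma(u)$, choose a uniform seat $r$ of $u$, then a uniform member $(r,\alpha)$ of $C'$ with this seat, and put $\sigma(u)=\alpha(u)$. If there is no such member, choose any label. An edge between $u$ and $v$ is satisfied by $(\sigma(u),\tau(v))$ whenever the view chosen for $u$ has $\alpha(v)=\tau(v)$. Each member of $C'$ with a seat of $u$ is chosen with probability at least $1/(d_uT)$. Averaging over the $k$ oriented edges $(u,v)$, we find that $(\sigma(u),\tau(v))$ satisfies the edge with probability at least $\E_v\pi_v^*/T$. Now let each vertex independently use $\sigma$ or $\tau$, with probability $1/2$ each. For each orientation $(u,v)$ of an edge, with probability $1/4$ the vertex $u$ uses $\sigma$ and $v$ uses $\tau$. So the expected fraction of satisfied edges is at least $\E_v\pi_v^*/(2T)$. It is also at most $\delta$, which proves~\eqref{eq:decode}.

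Condition on $v$ and $\varphi$. For $h\in[R]$, let $Y_h$ count the members $(r,\alpha)$ of $C'$ with $r=r_h$ and $\varphi(\alpha(v))=h$. These variables are independent, their sum is $X_{C'}$, and their means are $\xi_h=\sum_{a:\varphi(a)=h}\pi_{v,a}$. Bernoulli's inequality and $e^{-x}\le1-x+x^2$ for $x\ge0$ give
\[
\E\big[(1-t)^{Y_h}\mid v,\varphi\big]\ge\max\{0,1-t\xi_h\}\in\big[e^{-t\xi_h}-\xi_h^2,\ e^{-t\xi_h}\big].
\]
When the factors of a product stay in $[0,1]$, the product changes by at most the sum of the changes in the factors. As $\sum_h\xi_h=x_v$, we obtain
\[
\E\big[(1-t)^{X_{C'}}\mid v,\varphi\big]\ge e^{-tx_v}-\sum_h\xi_h^2 .
\]
By the choice of $\Phi$,
\[
\E_\varphi\sum_h\xi_h^2\le\sum_a\pi_{v,a}^2+\frac{x_v^2}{R}\le x_v\pi_v^*+\frac{x_v^2}{R}.
\]
If $x_v\le M$, the last expression is at most $M\pi_v^*+1/M$. If $x_v>M$, we use only that the conditional expectation is nonnegative. In both cases,
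\[
\E\big[(1-t)^{X_{C'}}\mid v\big]\ge e^{-tx_v}-M\pi_v^*-\frac1M-\mathbf 1[x_v>M].
\]
Now average over $v$. Jensen's inequality gives $\E_ve^{-tx_v}\ge e^{-t}$, and Markov's inequality gives $\Pr[x_v>M]\le1/M$. With~\eqref{eq:decode} and~\eqref{eq:heavy}, we conclude that $\E(1-t)^{X_C}\ge e^{-t}-4/M\ge e^{-t}-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In (i) we may assume $b>0$; in (ii) fix any $b\in(0,\cs)$. Choose rationals $b_1,b_2$ with $b<b_1<b_2<\cs$, and $\eta\in(0,1)$ with $\eta+\eta\ln(1/\eta)<\cs-b_2$. Let $\delta$ be given by Lemma~\ref{lem:reduction}.

\emph{The gap.} In an instance produced by the reduction, $\cost(C)=n(H_k-\E H_{X_C})$. If the 2-CSP has value $1$, then $\OPT\le n(H_k-1)$ by (b). Suppose that it has value at most $\delta$. By (a), $\E X_C=1$, so $1-\E(1-t)^{X_C}\le t$. We use this bound in~\eqref{eq:H} for $t\le\eta$, and (c) for $t>\eta$:
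\[
\E H_{X_C}\le\eta+\int_\eta^1\frac{1-e^{-t}+\eta}{t}\,dt\le1-\cs+\eta+\eta\ln\frac1\eta<1-b_2 .
\]
So every $C$ costs more than $n(H_k-1+b_2)$. Since $H_k-1\le\ln k$, a $(1+\eps)$-approximation distinguishes the two cases whenever $\eps\le b_2/\ln k$.

\emph{Part (ii).} On the instances of Theorem~\ref{thm:bounded}, the reduction is polynomial and $k\le\Delta\kappa$. We can therefore choose $\eps$ as a function of $\kappa$ alone. A running time of $f(\eps)N^{O(1)}$ then contradicts that theorem.

\emph{Part (i).} Take an instance from Theorem~\ref{thm:bkm}, with $K=O(\kappa)$ edges. Fix a rational $\theta>0$ with $b/b_1\le1-3\theta$, and let $\Delta=\lceil K^\theta\rceil$. Call a vertex \emph{high} if its degree exceeds $\Delta$. There are at most $2K^{1-\theta}$ high vertices, and we enumerate their labelings.

For each such labeling, restrict every other vertex to the labels that satisfy all its edges to high vertices. Discard the labeling if it violates an edge between high vertices, or if it leaves some vertex without labels. Otherwise delete the high vertices, which leaves a \emph{residual} 2-CSP with degrees at most $\Delta$.

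If the original instance is satisfiable, then so is some residual instance. Suppose that the original value is at most $\delta$. Consider a residual instance with $K'$ edges, and a labeling that satisfies $K''$ of them. All $K-K'$ deleted edges are satisfied as well, so $K-K'+K''\le\delta K$. This implies $K'\ge1$ and $K''\le\delta K'$. Thus every residual instance has an edge and has value at most $\delta$.

If some residual instance has no edges, we accept. Otherwise we apply the reduction to each residual instance, and run the assumed algorithm on the output with a rational
\[
\eps\in\Big[\frac{b_1}{\ln(2K)},\ \frac{b_2}{\ln(2K)}\Big].
\]
We accept if some run returns a set of cost at most $n(H_k-1+b_2)$. Since $k=2K'\le2K$, the gap above shows that the answer is correct.

In each run, $\log N=O(\log K+\Delta\log(q\Delta))=O(K^{2\theta}\log q)$ and $e^{b/\eps}\le(2K)^{1-3\theta}$. So a run, including the reduction, takes time $q^{O(K^{1-\theta})}$. There are at most $q^{2K^{1-\theta}}$ runs. The total time is $q^{O(\kappa^{1-\theta})}$, contrary to Theorem~\ref{thm:bkm}.
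\end{proof}

\section{Hardness of Approximation for Other Weights}\label{app:other}

The first part of the next theorem was proved in~\cite{BSS} for $p<1/e$.

\begin{theorem}\label{thm:other}
Unless $\mathsf P=\mathsf{NP}$, the following hold for \owa, even on approval instances.
\begin{enumerate}[(i)]
\item For every rational $p\in(0,1)$, there is no polynomial-time constant-factor approximation for $p$-geometric weights.
\item Let $w_1>w_2\ge w_3\ge\cdots$ be a fixed sequence of positive rationals with a finite sum $W$, with $w_\ell$ computable in time polynomial in $\ell$. There is no PTAS for the weights $(w_1,\dots,w_k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:reduction} to the NP-hard instances of Theorem~\ref{thm:bounded}; this takes polynomial time. We may assume that $k$ exceeds any given constant, since 2-CSPs with boundedly many edges can be solved by enumeration.

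(i) As $e^{p-1}>p$, we can choose $\eta$ so that $\beta=e^{p-1}-\eta>p$. Fix an integer $s\ge1$. Form a new instance whose clients are the $s$-tuples of old clients, where a tuple approves every facility approved by one of its entries. Let $X$ be the number of members of $C$ approved by a random tuple. The average cost is $(\E p^X-p^k)/(1-p)$.

If the value is $1$, take $C$ as in (b). By (a), the $s$ entries approve independent uniform members of $C$. These are distinct with probability at least $1-s^2/k$. So $\E p^X-p^k\le p^s+s^2/k\le2p^s$ for large $k$.

If the value is at most $\delta$, take any $C$. Then $X$ is at most a sum of $s$ independent copies of $X_C$. By (c) with $t=1-p$, we get $\E p^X-p^k\ge\beta^s-p^k\ge\beta^s/2$ for large $k$. The two cases differ by a factor of at least $(\beta/p)^s/4$, which is unbounded in $s$.

(ii) Choose $\eta$ with $e^{-1}-\eta\ge1/3$. If the value is $1$, the optimal average cost is at most $g(1)\le W$. Suppose that the value is at most $\delta$. For $x\in\{0,\dots,k\}$, convexity gives
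\[
g(x)\ge g(1)-w_2(x-1)+(w_1-w_2)\mathbf 1[x=0].
\]
By (a), $\E X_C=1$. By (c) with $t=1$, $\Pr[X_C=0]\ge1/3$. So every $C$ has average cost at least $g(1)+(w_1-w_2)/3$. The two cases differ by a factor of at least $1+(w_1-w_2)/(3W)$.
\end{proof}

\end{document}
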